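\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\he{\hat\varepsilon}
\def\CE{\mathcal E}
\def\CH{\mathcal H}
\def\CC{\mathcal C}
\def\CP{\mathcal P}
\def\CB{\mathcal B}
\def\CA{\mathcal A}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Int}{int}

\title{Higher energy levels of mass constrained Allen--Cahn equations on Riemannian manifolds with boundary}
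\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For small mass, we show that the mass constrained Allen--Cahn energy has a critical value near the energy of $k$ equal droplets, for all $k$ in an explicit range. On every smooth bounded Euclidean domain and every compact surface with boundary, the Neumann problem with a fixed small mass $m$ therefore has at least $c_m\eps^{-n/(2n+1)}$ solutions as $\eps\to0$. On an arbitrary compact manifold with boundary of dimension $n\ge3$ it has at least $c\,m^{-2/(n-2)}$ solutions. The Dirichlet problem has at least $c\,m^{-1/(n-1)}$ solutions whenever the manifold is not $\mathbb Z_2$-acyclic. In the non-degenerate case, the number of solutions at each level is bounded below by Betti numbers of configuration spaces. No symmetry, coercivity or growth condition is imposed on the potential.
\end{abstract}

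\emph{2020 Mathematics Subject Classification:} 35A15, 49Q20, 55R80, 58E05.

\emph{Key words and phrases:} Allen--Cahn equations, mass constraint, photography method, configuration spaces, manifolds with boundary.

\section{Introduction}

Throughout the paper, $(M,g)$ is a compact connected smooth Riemannian manifold of dimension $n\ge2$ with non-empty boundary, and $W\in C^2(\R,[0,+\infty))$ vanishes exactly at $0$ and $1$. Given $\eps,m>0$, we look for $u\in C^2(M)$ and $\lambda\in\R$ such that
\begin{equation}\label{eq:pde}
-\eps\Delta u+\frac1\eps W'(u)=\lambda\quad\text{on }M,\qquad\int_Mu=m.
\end{equation}
In the \emph{Neumann problem} we require $\partial_\nu u=0$ on $\partial M$, and in the \emph{Dirichlet problem} we require $u=0$ on $\partial M$. These are the Euler--Lagrange equations of
\[
\CE_\eps(u)=\int_M\Big(\frac\eps2|\nabla u|^2+\frac1\eps W(u)\Big)
\]
on $\CH_m=\{u\in H^1(M):\int_Mu=m\}$ and on $\CH_{m,0}=\CH_m\cap H^1_0(M)$, respectively.

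By the work of Modica \cite{Mo}, $\CE_\eps$ behaves for small $\eps$ like a multiple of the perimeter. This was used in \cite{BNOP} to count solutions on closed manifolds. Corona, Nardulli, Oliver-Bonafoux, Orlandi and Piccione \cite{CNOOP} then treated manifolds with boundary; see also the survey \cite{ANP}. For coercive subcritical potentials, small $m$ and $\eps$ below an unspecified threshold $\eps_m$, they found $\cat(\partial M)+1$ solutions of the Neumann problem. For the Dirichlet problem they found $\cat(M)$ solutions, and one more if $M$ is not contractible. Here $\cat$ is the Lusternik--Schnirelmann category, equal to $1$ for a point. In the non-degenerate case their bounds become $2P-1$, where $P$ is the sum of the Betti numbers of $\partial M$ or of $M$.

We show that their low energy solutions form the first of a long sequence of critical levels. Our only further assumption on the potential is
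\begin{equation}\label{eq:W}
W''(0)>0,\qquad W''(1)>0.
\end{equation}
Let $\sigma=\int_0^1\sqrt{2W}$ and let $\omega$ be the volume of the unit \emph{half}-ball of $\R^n$. For $\eta\in(0,\frac1{4n}]$ and an integer $k\ge1$, set
\[
e_k=n\sigma(\omega k)^{\frac1n}m^{\frac{n-1}n},\qquad
I_k=\Big(\big(1-\tfrac\eta k\big)e_k,\ \big(1+\tfrac\eta k\big)e_k\Big).
\]
Thus $e_k/\sigma$ is the relative perimeter of $k$ equal Euclidean half-balls of total volume $m$. The intervals $I_k$ are pairwise disjoint, since $e_{k+1}/e_k\ge1+\frac{\log2}{nk}$.

Homology has coefficients in $\mathbb Z_2$, and $b_q$ denotes the $q$-th Betti number. We write $\Conf_k(L)$ for the space of $k$-point subsets of a manifold $L$, and $\partial\Conf_k(L)$ for those which meet $\partial L$. Non-degeneracy and Morse index refer to the second variation of $\CE_\eps$ along $\CH_m$ or $\CH_{m,0}$. A \emph{Euclidean domain} is the closure of a smooth bounded domain of $\R^n$, with the flat metric.

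\begin{theoremletter}\label{thm:A}
Assume \eqref{eq:W} and fix $\eta\in(0,\frac1{4n}]$. There is $\delta=\delta(M,g,W,\eta)\in(0,1)$ such that the following holds for the Neumann problem whenever
\begin{equation}\label{eq:range}
0<m\le\delta,\qquad k\ge1,\qquad0<\eps\le\delta\,m^{\frac{n+1}n}k^{-\frac{2n+1}n}.
\end{equation}
\begin{enumerate}[(i)]
\item If $M$ is a Euclidean domain, or if $k^{n-2}m^2\le\delta$ (which is automatic for $n=2$), there is a solution with energy in $I_k$. For $k=1$ there are at least $\cat(\partial M)$ such solutions.
\item If $k^{n-1}m\le\delta$ and the solutions with energy in $I_k$ are non-degenerate, the number of those with Morse index $q$ is at least
\[
\sum_{j+2l=k}b_{nj+(n+1)l-1-q}\big(\Conf_j(\partial M)\times\Conf_l(\Int M)\big).
\]
\end{enumerate}
\end{theoremletter}

\begin{theoremletter}\label{thm:B}
Assume \eqref{eq:W} and fix $\eta\in(0,\frac1{4n}]$. There is $\delta=\delta(M,g,W,\eta)\in(0,1)$ such that the following holds for the Dirichlet problem whenever \eqref{eq:range} holds and $k^{n-1}m\le\delta$.
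\begin{enumerate}[(i)]
\item There are at least $\cat(M)$ solutions with energy in $I_2$. If $M$ is not contractible, there are at least $\cat(M)+1$ solutions with energy at most $2e_2$.
\item If $b_q(M)\ne0$ for some $q\ge1$, there is a solution with energy in $I_{2k}$.
\item If the solutions with energy in $I_{2k}$ are non-degenerate, the number of those with Morse index $q$ is at least $b_{(n+1)k-1-q}\big(\Conf_k(M),\partial\Conf_k(M)\big)$.
\end{enumerate}
\end{theoremletter}

Since $\delta$ does not depend on $k$, counting the admissible levels gives the following bounds, which require no non-degeneracy.

\begin{corollary}
Let $0<m\le\delta$, $\eps>0$ and $K=(\delta m^{\frac{n+1}n}/\eps)^{\frac n{2n+1}}$. The Neumann problem has at least $\lfloor K\rfloor$ solutions if $M$ is a Euclidean domain or a surface, and at least $\lfloor\min\{K,(\delta/m^2)^{\frac1{n-2}}\}\rfloor$ solutions otherwise. If $M$ is not $\mathbb Z_2$-acyclic, the Dirichlet problem has at least $\lfloor\min\{K,(\delta/m)^{\frac1{n-1}}\}\rfloor$ solutions.
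\end{corollary}

\begin{remark}
The Betti numbers above are known. Put $p_d(t)=\sum_k\dim H_*(\Conf_k(\R^d))t^k$, so that $p_0=1+t$, $p_1=(1-t)^{-1}$ and $p_2=\prod_{i\ge0}(1-t^{2^i})^{-1}$. By B\"odigheimer, Cohen and Taylor \cite{BCT}, a compact $d$-manifold $L$ satisfies
\begin{align}
\sum_k\dim H_*(\Conf_k(L))\,t^k&=\prod_{q=0}^dp_{d-q}(t)^{b_q(L)},\notag\\
\sum_k\dim H_*(\Conf_k(L),\partial\Conf_k(L))\,t^k&=\prod_{q=0}^dp_{d-q}(t)^{b_q(L,\partial L)}=\prod_{q=0}^dp_q(t)^{b_q(L)}.\label{eq:BCT}
\end{align}
If $P=\sum_qb_q(L)$, the coefficient of $t$ is $P$ and that of $t^2$ is at least $\binom P2\ge P-1$. So the cases $k=1,2$ already give all the numbers of solutions in \cite[Theorems A and B]{CNOOP}. In particular, these bounds hold without subcritical growth. This was proved in \cite{CNOOP} for the low energy solutions and left open for the others.
\end{remark}

\begin{example}
On a planar disc, \cite{CNOOP} gives three Neumann solutions. Theorem~\ref{thm:A} gives at least $\lfloor c\,m^{3/5}\eps^{-2/5}\rfloor$. On a surface diffeomorphic to a disc, part (ii) gives $2,3,4,6,8,10,\dots$ solutions at the successive levels in the non-degenerate case. On a planar annulus, \cite{CNOOP} gives three Dirichlet solutions, while Theorem~\ref{thm:B} gives at least $\lfloor\delta/m\rfloor$ for small $\eps$.
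\end{example}

\begin{remark}
On a general curved manifold of dimension $n\ge3$, and for the Dirichlet problem, we reach only finitely many levels for each fixed $m$. Also, we locate the energies of the solutions, but we do not describe their shape.
\end{remark}

Large numbers of solutions were known in other regimes. On Euclidean domains, Bates and Fusco \cite{BF} and Wei and Winter \cite{WW} constructed solutions with any given number of spikes. Away from the spikes these are close to a constant which is not a well, so their energy is of order $1/\eps$. In contrast, $e_k$ does not depend on $\eps$. Ren and Wei \cite{RW} constructed solutions with several droplets in planar domains when the mass is of order $\eps^{2/3}$. This is the critical scaling $\eps\sim m^{(n+1)/n}$, at which the energy of the constant state is comparable to $e_1$; see also \cite{GWW}. For fixed $k$, condition \eqref{eq:range} reaches this scaling up to a constant. Unbounded multiplicity was obtained by Gaspar and Guaraco \cite{GG} for even potentials without a constraint, and by Mazurowski and Zhou \cite{MZ} for hypersurfaces enclosing half of the volume. Both rely on the symmetry which exchanges the phases, and this is not available here.

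Our proof is a relative version of the photography method of Benci and Cerami \cite{BeCe}, which is the method of \cite{BNOP,CNOOP}. The use of weighted configurations to describe higher energy levels goes back to Bahri and Coron \cite{BaCo}, and the hypothesis of Theorem~\ref{thm:B}(ii) is theirs. Configurations in which interior points count twice as much as boundary points appear in the work of Ahmedou, Kallel and Ndiaye \cite{AKN} on $Q$-curvature. The main work here consists of two estimates which are uniform in the number of droplets, Propositions~\ref{prop:iso} and~\ref{prop:upper}.

\section{Sketch of the proofs}

We first remove the behaviour of $W$ at infinity from the problem. Fix $s_0>0$ such that $W''>0$ on $[-s_0,0]\cup[1,1+s_0]$. Let $\widetilde W$ equal $W$ on $[-s_0,1+s_0]$, and continue it by the second order Taylor polynomials at the two endpoints. Then $\widetilde W\in C^2$, $\widetilde W''$ is bounded, and
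\begin{equation}\label{eq:quad}
\widetilde W(t)\ge c\min\{t^2,(1-t)^2\},\qquad|\widetilde W'|\le C\widetilde W^{1/2}.
\end{equation}

\begin{lemma}\label{lem:trunc}
The energy $\widetilde\CE_\eps$ with potential $\widetilde W$ is of class $C^2$ and satisfies the Palais--Smale condition on $\CH_m$ and on $\CH_{m,0}$. There is $c_0=c_0(M,g,W)>0$ such that, for $\eps\le1$, every critical point with $\eps\widetilde\CE_\eps(u)\le c_0$ takes values in $[-s_0,1+s_0]$.
\end{lemma}

\begin{proof}
The first assertion is standard: $\widetilde W''$ is bounded and continuous, sublevel sets are bounded in $H^1$, and the gradient is a compact perturbation of an isomorphism. Testing the equation with a fixed $\varphi\in C_c^\infty(\Int M)$ of integral $1$ and using \eqref{eq:quad}, we get
\[
|\eps\lambda|\le C\eps^2\|\nabla u\|_{L^2}+C\|\widetilde W'(u)\|_{L^2}\le C\big(\eps\widetilde\CE_\eps(u)\big)^{1/2}.
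\]
For small $c_0$ it follows that $\widetilde W'>\eps\lambda$ on $[1+s_0,\infty)$ and $\widetilde W'<\eps\lambda$ on $(-\infty,-s_0]$. Testing with $(u-1-s_0)_+$ and $(-u-s_0)_+$ shows that both functions vanish.
\end{proof}

Under \eqref{eq:range} we have $\eps e_{2k}\le C\delta$. By Lemma~\ref{lem:trunc} and elliptic regularity, the critical points of $\widetilde\CE_\eps$ with energy at most $2e_{2k}$ are classical solutions for $W$, with the same energy and second variation. \emph{From now on we assume $W=\widetilde W$.}

For a functional $f$ we write $f^c=\{f\le c\}$. A quotient by the empty set means the addition of an isolated base point. We use classical critical point theory \cite{Ch} in the following form.

\begin{theoremletter}\label{thm:C}
Let $f$ be a $C^2$ functional satisfying the Palais--Smale condition on a closed affine subspace of a Hilbert space. Let $c_-<c_+$ be regular values and $Q=f^{c_+}/f^{c_-}$. If $Q$ is not contractible, $f$ has a critical value in $(c_-,c_+)$. If the critical points with values in $(c_-,c_+)$ are non-degenerate, at least $\dim\widetilde H_q(Q)$ of them have index $q$.
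\end{theoremletter}

Indeed, the first assertion is the deformation lemma. The second is the Morse inequality, since $\widetilde H_*(Q)=H_*(f^{c_+},f^{c_-})$ when $c_-$ is regular.

We apply this to a narrow window around $e_k$. Let $X$ be the manifold of positions and relative masses of $j$ boundary droplets and $l$ interior droplets, where $j+2l=k$. Let $T\subset X$ be the open set where the droplets are well separated and have nearly equal radii. Denoting one-point compactifications by a superscript $+$, we construct a photography map and a barycenter map
\[
X^+\xrightarrow{\ \CP\ }Q\xrightarrow{\ \CB\ }T^+.
\]
The map $\CP$ exists because overlaps cannot raise the energy appreciably above $e_k$, while degenerate configurations lie below the window. The map $\CB$ reads off the droplets of a function which resembles a configuration in $T$, and sends all other functions to $\infty$. We therefore never need to classify the functions with energy near $e_k$. The composition is homotopic to the map collapsing $X\setminus T$ to $\infty$, which is non-trivial in homology.

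\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Rescaling and notation}

We regard $M$ as a domain in a closed connected Riemannian $n$-manifold $\widetilde M$. If $M$ is a Euclidean domain, we take $\widetilde M$ to be a flat torus. Let $\kappa$ be the maximum of the absolute value of the sectional curvature of $\widetilde M$. Define $r$ by $m=k\omega r^n$, and put $\he=\eps/r$ and $\alpha=\frac{n-1}n$.

\emph{Unless stated otherwise, we use the metric $r^{-2}g$.} The constraint becomes $\int_Mu=k\omega$, the volume $|M|$ is at most $Cr^{-n}$, and
\[
F(u)\coloneqq\frac k{e_k}\CE_\eps(u)=\frac1{n\omega\sigma}\int_M\Big(\frac\he2|\nabla u|^2+\frac1\he W(u)\Big).
\]
The interval $I_k$ corresponds to $|F-k|<\eta$. Let $d$ be the distance of $\widetilde M$, let $B(p,s)=\{p'\in M:d(p,p')<s\}$, and let $d_\partial$ be the signed distance from $\partial M$, positive inside $M$. Perimeters are relative to $\Int M$. Constants $c,C$ depend only on $W$ and on the unscaled geometry; in particular they do not depend on $k$.

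For small $r$ we have three standard facts.
\begin{itemize}
\item On a ball of radius $200$, in normal coordinates, the metric is Euclidean up to a factor $1+O(\kappa r^2)$.
\item On such a ball centred on $\partial M$, in Fermi coordinates, $M$ is a half-space and the metric is Euclidean up to a factor $1+O(r)$.
\item $|\nabla^2d_\partial|\le C_0r$ on $\{|d_\partial|\le200\}$.
\end{itemize}

A \emph{type} is a pair $(j,l)$ of non-negative integers with $j+2l=k$ and $j\le j_*$. We take $j_*=1$ for part (i) of the theorem and $j_*=k$ for part (ii). In both cases the hypotheses imply that
\[
\zeta\coloneqq j_*r+k\kappa r^2+(k\he r^{-n})^{1/2}
\]
is as small as we wish if $\delta$ is small. Indeed, up to constants, $r^n$, $(kr)^n$, $(kr^2)^n$ and $k\he r^{-n}$ are equal to $m/k$, $k^{n-1}m$, $k^{n-2}m^2$ and $\eps k^{\frac{2n+1}n}m^{-\frac{n+1}n}$.

Fix a type and let $N=j+l$. Set
\[
w_i=1,\quad\gamma_i=\sqrt\he+r\quad(i\le j),\qquad w_i=2,\quad\gamma_i=\sqrt\he+\kappa r^2\quad(j<i\le N).
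\]
Then $\sum w_i=k$. Since $k\le Cr^{-n}$, we have $k\sqrt\he\le C\zeta$ and $\sum\gamma_i\le C\zeta$. Let $\CC$ be the set of $x\in(\partial M)^j\times(\Int M)^l$ with distinct entries, and define
\[
\tau(x)=\min\big(\{d(x_i,x_{i'}):i\ne i'\}\cup\{d_\partial(x_i):i>j\}\big),\qquad Z=\Big\{z\in\R^N:\sum w_iz_i=0\Big\},
\]
with $\min\emptyset=+\infty$. We write $|z|$ for the Euclidean norm. The group $G=S_j\times S_l$ acts by relabelling, and
\[
X=(\CC\times Z)/G
\]
is a vector bundle over $\Conf_j(\partial M)\times\Conf_l(\Int M)$. It is a manifold without boundary, of dimension $nj+(n+1)l-1$. Finally, $\chi_x$ is the characteristic function of $\bigcup_iB(x_i,1)$, and
\[
\|v\|_*=\sup_{p\in M}\int_{B(p,1)}|v|.
\]

\subsection{The relative isoperimetric problem}

The next result says that a set which is moderately close to a union of separated droplets, and has almost the right masses and perimeter, is much closer to another such union.

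\begin{proposition}\label{prop:iso}
There are constants $a\in(0,\omega/10)$ and $\theta_0,C>0$ with the following property. Let $\theta\in(0,\theta_0]$ and $\zeta\le\theta^2$. Let $x\in\CC$ with $\tau(x)\ge30$, and let $B(x_i,2)\subset E_i\subset B(x_i,11)$ be Borel sets. Suppose that $\Omega\subset M$ satisfies
\[
\|\mathbf1_\Omega-\chi_x\|_*\le2a,\qquad\big||\Omega|-k\omega\big|\le\theta^2,\qquad\Per(\Omega)\le n\omega(k+2\theta^2),
\]
and that, for some $t\in\R$ and $z\in Z$ with $|z|\le\theta$,
\begin{equation}\label{eq:masses}
\sum_i\big||\Omega\cap E_i|-\omega w_i(t+z_i)\big|\le\theta^2.
\end{equation}
Then $\Per(\Omega)\ge n\omega(k-C\theta^2)$. Moreover, there is $x'\in\CC$ with $d(x_i,x_i')\le3$ for all $i$ and $\|\mathbf1_\Omega-\chi_{x'}\|_*\le C\theta$.
\end{proposition}

\begin{proof}
The constants below do not depend on the small number $a$.

\emph{Step 1: cutting out the droplets.} We use the usual truncation argument for isoperimetric problems. Let $v_i(R)=|\Omega\cap B(x_i,3)\setminus B(x_i,R)|$, so that $v_i(1)\le Ca$. For a set of $R\in(1,2)$ of positive measure we have
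\[
-v_i'(R)\le n\,v_i(1)^{1/n}v_i(R)^\alpha.
\]
This is clear if $v_i$ vanishes somewhere in $[1,2)$. Otherwise it follows from $\int_1^2-(v_i^{1/n})'\le v_i(1)^{1/n}$. Choose such a radius $R_i$ at which the slicing formulas for the perimeter hold and $A_i\coloneqq\CH^{n-1}(\Omega\cap\{d(x_i,\cdot)=R_i\})=-v_i'(R_i)$. Put
\[
\Omega_i=\Omega\cap B(x_i,R_i),\qquad\Omega_0=\Omega\setminus\bigcup_{i\ge1}\Omega_i,\qquad s=|\Omega_0|,
\]
and let $P_0$ be the perimeter of $\Omega$ outside the balls $B(x_i,R_i)$.

Each set $B(x_i,3)\setminus B(x_i,R_i)$ is uniformly bi-Lipschitz to a fixed annulus or half-annulus, and $\Omega$ fills less than half of it. By the relative isoperimetric inequality, $v_i(R_i)^\alpha$ is at most $C$ times the perimeter of $\Omega$ there. Hence $\sum A_i\le Ca^{1/n}P_0\le P_0/3$. Since
\[
\sum_{i\ge1}\Per(\Omega_i)=\Per(\Omega)-P_0+\sum A_i,\qquad\Per(\Omega_0)=P_0+\sum A_i,
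\]
we obtain
\begin{equation}\label{eq:split}
\Per(\Omega)\ge\sum_{i\ge1}\Per(\Omega_i)+\tfrac12\Per(\Omega_0).
\end{equation}
Cover $M$, with bounded overlap, by sets uniformly bi-Lipschitz to a unit ball or half-ball. Each contains at most $Ca$ of the volume of $\Omega_0$, because $\chi_x=0$ on $\Omega_0$. Summing the relative isoperimetric inequalities in these sets gives
\begin{equation}\label{eq:dust}
\Per(\Omega_0)\ge ca^{-1/n}s.
\end{equation}

\emph{Step 2: the perimeter of the droplets.} By Fusco, Maggi and Pratelli \cite{FMP}, for every $E\subset\R^n$ of finite perimeter and finite positive volume there is a ball $B$ of the same volume with
\[
\Per(E)\ge\Per(B)(1+cD^2),\qquad D=|E\triangle B|/|E|.
\]
For $i>j$ we apply this to $\Omega_i$ in normal coordinates. For $i\le j$ we apply it to the union of $\Omega_i$ and its reflection in Fermi coordinates. Call $D_i$ the resulting value of $D$, and let $t_i=|\Omega_i|/(\omega w_i)\in[\frac12,\frac32]$. Then
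\begin{equation}\label{eq:fmp}
\frac{\Per(\Omega_i)}{n\omega}\ge w_it_i^\alpha+cD_i^2-C\gamma_i.
\end{equation}
The sets $E_i$ are disjoint, so $\sum_i|\Omega\cap E_i\setminus\Omega_i|\le s$. From \eqref{eq:masses} and $\sum w_iz_i=0$ we get first $k|t-1|\le C(s+\theta^2)$, and then $\sum|t_i-1-z_i|\le C(s+\theta^2)$. Each term of the last sum is at most $1$. Therefore
\begin{equation}\label{eq:t}
\Big|\sum w_i(t_i-1)\Big|+\sum(t_i-1)^2\le C(s+\theta^2),
\end{equation}
and Taylor's formula gives $\sum w_it_i^\alpha\ge k-C(s+\theta^2)$. We combine this with \eqref{eq:split}--\eqref{eq:fmp}, and fix $a$ so small that \eqref{eq:dust} absorbs the term $Cs$. The result is
\[
k+2\theta^2\ge\frac{\Per(\Omega)}{n\omega}\ge k-C\theta^2+s+c\sum D_i^2.
\]

This proves the lower bound. It also gives $s\le C\theta^2$, $D_i\le C\theta$ and, by \eqref{eq:t}, $|t_i-1|\le C\theta$. For $i\le j$, the approximating ball differs from its own reflection by $O(\theta)$ in measure, so its centre is within $C\theta$ of the hyperplane of reflection. Hence there are points $x_i'$, lying on $\partial M$ for $i\le j$, with $|\Omega_i\triangle B(x_i',1)|\le C\theta$. For small $\theta_0$ the ball $B(x_i',1)$ meets $B(x_i,2)$, so $d(x_i,x_i')\le3$. A unit ball meets at most one of the sets $\Omega_i\cup B(x_i',1)$, and thus $\|\mathbf1_\Omega-\chi_{x'}\|_*\le C\theta+s\le C\theta$.
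\end{proof}

\subsection{Sharp interface approximation}

The following quantitative statement replaces $\Gamma$-convergence.

\begin{lemma}\label{lem:sharp}
If $F(u)\le k+1$, there is $\Omega\subset M$ with $\|u-\mathbf1_\Omega\|_{L^1}\le C\zeta$ and $\Per(\Omega)\le n\omega(F(u)+C\zeta)$.
\end{lemma}

\begin{proof}
Let $\gamma=\he^{1/4}$. By the coarea formula,
\[
n\omega\sigma F(u)\ge\int_M\sqrt{2W(u)}\,|\nabla u|\ge\int_\gamma^{1-\gamma}\sqrt{2W(t)}\,\Per(\{u>t\})\,dt.
\]
We have $\int_\gamma^{1-\gamma}\sqrt{2W}\ge\sigma-C\sqrt\he$ and $k\sqrt\he\le C\zeta$. So the perimeter bound holds for $\Omega=\{u>t\}$ with some $t\in(\gamma,1-\gamma)$. By \eqref{eq:quad}, $|u-\mathbf1_\Omega|\le CW(u)^{1/2}+C\gamma^{-2}W(u)$. As $\int_MW(u)\le Ck\he$, we conclude that
\[
\|u-\mathbf1_\Omega\|_{L^1}\le C(k\he|M|)^{1/2}+Ck\sqrt\he\le C\zeta.\qedhere
\]
\end{proof}

\subsection{Photography map}

As in Modica's construction \cite{Mo}, let $\psi$ vanish on $(-\infty,0]$, solve $\he\psi'=\sqrt{2W(\psi)+\he}$ until the time $\ell$ at which it reaches $1$, and equal $1$ afterwards. Then $\ell\le\sqrt\he$. The density $e=\frac\he2\psi'^2+\frac1\he W(\psi)$ vanishes outside $[0,\ell]$ and is at most $\he\psi'^2$, so $\int e\le\sigma+\sqrt\he$. For $x\in(\partial M)^j\times M^l$ and radii $\rho_i\ge0$, consider
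\begin{equation}\label{eq:u}
u=\max_i\psi\big(\rho_i-d(x_i,\cdot)\big).
\end{equation}
Put $h(\rho)=(n\rho^{n-1}-(n-1)\rho^n)_+$. Then $h\le h(1)=1$ and $h(0)=h(2)=0$.

\begin{proposition}\label{prop:upper}
Suppose that all $\rho_i\le2$ and that the function \eqref{eq:u} has mass $k\omega$. Then
\[
n\omega F(u)=(n-1)k\omega+\sum_iJ_i,
\]
where $J_i\le\frac32\omega$ if $i>j$ and $d_\partial(x_i)\le6C_0r$, and $J_i\le\omega w_ih(\rho_i)+C\gamma_i$ in all other cases. The same holds for any finite family of droplets of the two kinds, whatever the sum of their weights.
\end{proposition}

\begin{proof}
We use weighted Voronoi cells, a classical tool for unions of balls. Let $f_i=\rho_i-d(x_i,\cdot)$. Let $V_i\subset\widetilde M$ be the set where $i$ is the smallest index at which $\max_{i'}f_{i'}$ is attained. Along a minimizing geodesic towards $x_i$, the function $f_i$ increases with speed $1$ and no other $f_{i'}$ increases faster. Hence $V_i$ is empty or star-shaped about $x_i$. The stated identity holds with
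\[
J_i=\int_{V_i\cap M}\Big(\frac{e(f_i)}\sigma-(n-1)\psi(f_i)\Big).
\]

We compute $J_i$ in polar coordinates at $x_i$. Only radii $s\le\rho_i\le2$ contribute. The Jacobian is $s^{n-1}(1+O(\kappa r^2))$, and the sphere of directions has measure $2n\omega$. Every ray contributes at most $C$.

Call a ray \emph{good} if the set of $s\in[0,2]$ for which it lies in $M$ is an interval. A good ray meets $V_i\cap M$ in an initial segment. If this segment has length at most $\rho_i-\ell$, its contribution is non-positive. Otherwise the contribution is at most
\[
\Big(1+\frac{\sqrt\he}\sigma\Big)\rho_i^{n-1}-\frac{n-1}n(\rho_i-\ell)_+^n+C\kappa r^2.
\]
So a good ray contributes at most $h(\rho_i)/n+C(\sqrt\he+\kappa r^2)$.

If $d_\partial(x_i)>2$, all rays are good. Otherwise, let $\phi(s)$ be the value of $d_\partial$ along a ray, so that $|\phi''|\le C_0r$. If $|\phi'(0)|>2C_0r$, then $\phi$ is monotone on $[0,2]$ and the ray is good. The remaining directions have measure $O(r)$, and along them $|\phi-\phi(0)|\le6C_0r$. There are now three cases.

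If $d_\partial(x_i)>6C_0r$, all rays are good, and $J_i\le2\omega h(\rho_i)+C\gamma_i$.

If $i\le j$, the rays with $\phi'(0)<-2C_0r$ contribute nothing, and $J_i\le\omega h(\rho_i)+C\gamma_i$.

If $i>j$ and $d_\partial(x_i)\le6C_0r$, the rays with $\phi'(0)\le-\sqrt r$ lie outside $M$ for $C\sqrt r\le s\le2$. They contribute $O(\sqrt r)$, and so $J_i\le\omega+C(\sqrt r+\sqrt\he)\le\frac32\omega$.
\end{proof}

We now fix the constants. Choose $\theta\le\theta_0$ small in terms of $a$ and $\eta$, and then $\delta$ so small that $\zeta$ is much smaller than $\theta^2$. Let
\begin{equation}\label{eq:levels}
c_-\in(k-\eta,k-\eta/2),\qquad c_+\in(k+\theta^2/2,k+\theta^2),\qquad Q=F^{c_+}/F^{c_-},
\end{equation}
where the sublevel sets are taken in $\CH_m$.

For $x\in(\partial M)^j\times M^l$ and $z\in Z$ with all $z_i\ge-1$, let $u_{x,z}$ be the function \eqref{eq:u} with
\[
\rho_i=\Lambda(1+z_i)^{1/n},
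\]
where $\Lambda>0$ is chosen so that the mass is $k\omega$. The mass depends continuously on $(x,z,\Lambda)$ and increases from $0$ to $|M|$ with $\Lambda$. It increases strictly while it lies in $(0,|M|)$, because then $0<u<1$ on a non-empty open set. So $\Lambda$ is unique and continuous in $(x,z)$.

The map $p\mapsto d(p,\cdot)$ is continuous into $H^1$, since it is continuous into $C^0$ and $|\nabla d(p,\cdot)|=1$ a.e. Maxima and composition with $\psi$ are continuous operations on $H^1$. Hence $(x,z)\mapsto u_{x,z}$ is continuous into $\CH_m$. It is also $G$-invariant.

Let $K$ be the compact set of those $(x,z)$ for which all $\rho_i\le2$. Let $K_0\subset K$ be the closed subset where $x\notin\CC$ or some $\rho_i\in\{0,2\}$. Proposition~\ref{prop:upper} gives
\[
F(u_{x,z})\le k+C\zeta<c_+\ \text{ on }K,\qquad F(u_{x,z})\le k-\frac1{2n}+C\zeta<c_-\ \text{ on }K_0.
\]
Indeed, if $\rho_i\in\{0,2\}$, or if $i>j$ and $x_i\in\partial M$, then $J_i\le\omega(w_i-\frac12)+C\gamma_i$. If two centres coincide, one of the two droplets can be omitted from \eqref{eq:u}.

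The set $\CA=(K\setminus K_0)/G$ is open in $X$, and $\CA^+=(K/K_0)/G$. We thus obtain a continuous \emph{photography map}
\[
\CP\colon X^+\to\CA^+\to Q,
\]
which sends $[x,z]\in\CA$ to the class of $u_{x,z}$ and every other point to the base point.

\subsection{Barycenter map}

For $x\in\CC$ with $\tau(x)\ge30$ let $U_x=\{u\in\CH_m:\|u-\chi_x\|_*<a\}$, and let $U$ be the union of these open sets. If $U_x\cap U_{x'}\ne\emptyset$, every ball $B(x_i,1)$ meets some $B(x'_{i'},1)$. So, after a unique relabelling of $x'$ by an element of $G$, we have $d(x_i,x_i')\le2$ for all $i$.

Take a locally finite partition of unity $(\varphi_\nu)$ on $U$, subordinate to sets $U_{x^\nu}$. For $u\in U_x$, relabel as above all the $x^\nu$ with $\varphi_\nu(u)>0$. Let $y_i(u)$ be the Riemannian centre of mass \cite{Ka} of the points $x_i^\nu$ with weights $\varphi_\nu(u)$, computed in $\partial M$ for $i\le j$ and in $\widetilde M$ for $i>j$. These points lie in a convex ball of radius $3$ about $x_i$, so
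\begin{equation}\label{eq:y}
d(y_i(u),x_i)\le3\qquad\text{whenever }u\in U_x.
\end{equation}
Define $t(u)\in\R$ and $z(u)\in Z$ by
\[
\int_{B(y_i(u),8)}u=\omega w_i\big(t(u)+z_i(u)\big),\qquad i=1,\dots,N.
\]
A different choice of $x$ only relabels $(y(u),z(u))$. Hence $u\mapsto[y(u),z(u)]$ is a continuous map $U\to X$. Let
\[
T=\{[x,z]\in X:\tau(x)>60,\ |z|<\theta\}.
\]
For $u\in F^{c_+}$, put $\CB(u)=[y(u),z(u)]$ if $u\in U$ and this point lies in $T$. Otherwise put $\CB(u)=\infty$.

\begin{lemma}\label{lem:B}
The map $\CB\colon F^{c_+}\to T^+$ is continuous and equals $\infty$ on $F^{c_-}$. It therefore induces a map $\CB\colon Q\to T^+$.
\end{lemma}

\begin{proof}
Suppose that $\CB(u)\ne\infty$ and $u\in U_x$. Then $\tau(x)>54$ by \eqref{eq:y}. The set $\Omega$ of Lemma~\ref{lem:sharp} satisfies the hypotheses of Proposition~\ref{prop:iso} with $E_i=B(y_i(u),8)$. We obtain $F(u)\ge k-C\theta^2>c_-$, which proves the second claim. We also obtain $x'\in\CC$ with
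\begin{equation}\label{eq:improve}
\tau(x')>48,\qquad\|u-\chi_{x'}\|_*\le C\theta<a/2.
\end{equation}

Preimages of open subsets of $T$ are open. It remains to show that the preimage of a compact set $T'\subset T$ is closed. Let $u_\nu\to u$ with $\CB(u_\nu)\in T'$. Applying \eqref{eq:improve} to $u_\nu$ for large $\nu$, we see that $u\in U$. By continuity on $U$, we get $[y(u),z(u)]\in T'$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\pi\colon X^+\to T^+$ be the identity on $T$ and $\infty$ elsewhere.

\begin{lemma}\label{lem:homotopy}
The map $\CB\circ\CP$ is homotopic to $\pi$. If $\CB'$ is the barycenter map of a different type, then $\CB'\circ\CP$ is constant.
\end{lemma}

\begin{proof}
Suppose first that $\tau(x)\ge40$ and that all $\rho_i=\Lambda(1+z_i)^{1/n}$ are at most $2$. The droplets in \eqref{eq:u} then have disjoint supports and masses $m_i=\omega w_i\rho_i^n+O(\gamma_i)$. The total mass is $k\omega\Lambda^n+O(\zeta)$. If it equals $k\omega$, then
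\begin{equation}\label{eq:dropmass}
\Lambda^n=1+O(\zeta/k),\qquad\sum_i\Big|\frac{m_i}{\omega w_i}-1-z_i\Big|\le C\zeta.
\end{equation}

Let $S=\{[x,z]:\tau(x)\ge40,\ |z|\le2\theta\}$, a compact set containing $T$. On $S$, comparison with the values $\Lambda=\frac12$ and $\Lambda=\frac32$ shows that the normalizing $\Lambda$ lies between them. Hence $S\subset\CA$. By \eqref{eq:dropmass} we have $\rho_i=1+O(\theta)$, so $u_{x,z}\in U_x$. Then \eqref{eq:y} and \eqref{eq:dropmass} give
\begin{equation}\label{eq:close}
d(y_i(u_{x,z}),x_i)\le3,\qquad|z(u_{x,z})-z|\le C\zeta<\theta\qquad\text{on }S.
\end{equation}

Next let $[x,z]\in\CA$ be arbitrary, and suppose that the barycenter map of some type $(j',l')$ is not $\infty$ at $u=u_{x,z}$. Then $u\in U_{x'}$ for some $x'$ of type $(j',l')$ with $\tau(x')>54$. Each ball $B(x'_{i'},1)$ meets the support of $u$, so each $x'_{i'}$ is within distance $3$ of some $x_i$. Different points $x'_{i'}$ give different indices $i$, and interior points give indices $i>j$. Thus
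\[
j'+l'\le j+l,\qquad l'\le l.
\]
The sum of these inequalities is $k\le k$, so both are equalities and the types agree. After relabelling, $d(x_i,x_i')\le3$. Hence $\tau(x)>48$, and $B(y_i(u),8)$ contains the $i$-th droplet and meets no other. By \eqref{eq:dropmass}, $|z|\le|z(u)|+C\zeta<2\theta$. This proves the second assertion, and shows that $\CB\circ\CP=\infty$ outside $S$.

On $S$, join $(x,z)$ to $(y(u_{x,z}),z(u_{x,z}))$, linearly in $z$ and along short geodesics in each $x_i$ (geodesics of $\partial M$ for $i\le j$). Then apply $\pi$. On the boundary of $S$ we have $\tau=40$ or $|z|=2\theta$, so by \eqref{eq:close} the whole path lies outside $T$. Extending by $\infty$ outside $S$ gives the homotopy.
\end{proof}

For part (ii) we need to know that separating the points loses no homology. The argument follows the min-type Morse theory for hard spheres of Baryshnikov, Bubenik and Kahle \cite{BBK}.

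\begin{lemma}\label{lem:hard}
If $kr$ is sufficiently small, $\pi$ has a left homotopy inverse.
\end{lemma}

\begin{proof}
The function $\tau$ is a minimum of finitely many functions, each smooth where its value lies in $(0,200)$. Call such a function \emph{active} at $x$ if it equals $\tau(x)$ there.

Given $x\in\CC$ with $\tau(x)<200$, group its points into clusters by joining points at distance less than $200$. In the unscaled metric a cluster has diameter at most $200kr$. If a cluster has a point within $200$ of $\partial M$, take Fermi coordinates centred at the projection of that point. Otherwise take normal coordinates centred at one of its points. Move all points of the cluster along the dilation field $V=\sum_\mu\xi^\mu\partial_\mu$ of these coordinates.

We have $\nabla V=\mathrm{Id}+O(kr)$ on a convex ball containing the cluster. By the first variation formula, all distances within the cluster have positive derivative. In Fermi coordinates we also have $Vd_\partial=d_\partial$. So we get a vector field on $\CC$ near $x$ along which every active function has positive derivative. This condition is convex. A partition of unity and averaging over $G$ give a smooth invariant field on $\{\tau<200\}$ with the same property.

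On each compact set $\{t\le\tau\le120\}$ with $t>0$, the function $\tau$ increases along the flow at a rate bounded away from zero. The flow lines therefore give an equivariant homeomorphism
\[
\{\tau\le120\}\cong\{\tau=120\}\times(0,120],
\]
whose second coordinate is $\tau$. For $s\in[0,1]$, replace this coordinate by $(1-s)\tau+2s(\tau-60)_+$, leaving $x$ unchanged if $\tau(x)\ge120$. Replace $z$ by $z/(1-s|z|/\theta)$. Interpret the result as $\infty$ if the new value of $\tau$ is $0$ or if $s|z|\ge\theta$. This defines a homotopy of $X^+$, which is continuous at $\infty$ because $\tau$ never increases and $|z|$ never decreases. It starts at the identity. Its final map sends $X\setminus T$ to $\infty$, and hence factors through $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may choose $c_\pm$ in \eqref{eq:levels} to be regular values. Otherwise there are infinitely many critical values in a compact subinterval of $(k-\eta,k+\eta)$. In that case (i) is trivial, and the non-degeneracy in (ii) is excluded by the Palais--Smale condition.

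The manifold $X$ is the complement of a subpolyhedron in a compact polyhedron. So $\widetilde H_*(X^+)$ is its Borel--Moore homology, and Poincar\'e duality gives
\begin{equation}\label{eq:dual}
\widetilde H_q(X^+)\cong H^{nj+(n+1)l-1-q}\big(\Conf_j(\partial M)\times\Conf_l(\Int M)\big).
\end{equation}

(i) We use the unique type with $j\le1$. Since $kr^n=m/\omega$ is small, a fixed interior ball of the unscaled manifold contains $l$ points at mutual unscaled distances greater than $60r$. Thus $T\ne\emptyset$. The composition of $\pi$ with the collapse onto a coordinate ball in $T$ sends the mod $2$ fundamental class of $X^+$ to the fundamental class of a sphere. So $\pi$ is not null-homotopic. By Lemma~\ref{lem:homotopy}, $Q$ is not contractible, and Theorem~\ref{thm:C} gives a solution.

If $k=1$, then $X=T=\partial M$ and $\infty$ is an isolated point. The set $\mathcal D=\CB^{-1}(\partial M)$ is open and closed in $F^{c_+}$, hence invariant under the negative gradient flow, and it is disjoint from $F^{c_-}$. By Lemma~\ref{lem:homotopy}, the identity of $\partial M$ factors through $\mathcal D$ up to homotopy. Lusternik--Schnirelmann theory gives at least $\cat(\mathcal D)\ge\cat(\partial M)$ critical points in $\mathcal D$.

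(ii) Now $kr\le\zeta$, and all pairs $(j,l)$ with $j+2l=k$ are types. By Lemmas~\ref{lem:homotopy} and~\ref{lem:hard}, the composition
\[
\bigoplus_{j+2l=k}\widetilde H_q(X_{j,l}^+)\longrightarrow\widetilde H_q(Q)\longrightarrow\bigoplus_{j+2l=k}\widetilde H_q(T_{j,l}^+)
\]
is diagonal, with injective diagonal entries. The first map is therefore injective. We conclude by \eqref{eq:dual} and Theorem~\ref{thm:C}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

We extend functions by zero and use the maps of Section~\ref{sec:A} on a slightly larger manifold.

\subsection{Photography and barycenter maps}

In the unscaled metric, fix a small $d_0>0$ and define subsets of $\widetilde M$ by
\[
M'=\{d_\partial\ge d_0\},\qquad M''=\{d_\partial\ge-d_0\},\qquad M^\sharp=\{d_\partial\ge-2d_0\}.
\]
They are diffeomorphic to $M$, and $M'\subset M\subset M''\subset M^\sharp$. We apply Section~\ref{sec:A} to $M^\sharp$, with $2k$ in place of $k$ and with the type $(0,k)$. The hypotheses make $\zeta$ and $kr$ small. Let $\overline F$ be the restriction of $F$ to $\CH_{m,0}(M)$, and let $\overline Q=\overline F^{c_+}/\overline F^{c_-}$. As before, we may assume that $c_\pm$ are regular values of $\overline F$.

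For $L=M'$ or $M''$, let $X(L)\subset X$ be the closed set where all points lie in $L$, and let $T(L)=T\cap X(L)$. If $[x,z]\in\CA\cap X(M')$, then $u_{x,z}$ is supported in $\Int M$. Conversely, if $u\in U_x$ vanishes outside $M$, every ball $B(x_i,1)$ meets $M$, and so $y_i(u)\in M''$ by \eqref{eq:y}. Our constructions thus give continuous maps
\[
X(M')^+\xrightarrow{\ \CP\ }\overline Q\xrightarrow{\ \CB\ }T(M'')^+.
\]

\begin{lemma}\label{lem:D}
This composition is injective in homology.
\end{lemma}

\begin{proof}
The homotopy of Lemma~\ref{lem:homotopy} moves points by at most $3r$ in the unscaled metric, so points of $M'$ stay in $M''$. Hence $\CB\circ\CP$ is homotopic to the inclusion $X(M')^+\to X(M'')^+$ followed by the collapse $X(M'')^+\to T(M'')^+$.

The inclusion $M'\to M''$ is isotopic through embeddings to a diffeomorphism, so the first map is a homotopy equivalence. On $M''$ the rescaled distance from $\partial M^\sharp$ exceeds $200$, so only the mutual distances matter in the definition of $T(M'')$. The proof of Lemma~\ref{lem:hard} now applies to the second map, using Fermi coordinates of $\partial M''$. The dilation fields are tangent to $\partial M''$, so the flow preserves the configurations in $M''$. The second map therefore has a left homotopy inverse.
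\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The space $X(M')$ is a vector bundle over $\Conf_k(M')\cong\Conf_k(M)$. It is a topological manifold with boundary, of dimension $(n+1)k-1$. By Lemma~\ref{lem:D} and Lefschetz duality,
\[
\dim\widetilde H_q(\overline Q)\ge\dim\widetilde H_q(X(M')^+)=b_{(n+1)k-1-q}\big(\Conf_k(M),\partial\Conf_k(M)\big).
\]
Theorem~\ref{thm:C} gives (iii).

For $q\ge1$ all coefficients of $p_q$ are positive. So if $b_q(M)\ne0$ for some $q\ge1$, all coefficients of \eqref{eq:BCT} with $L=M$ are positive. Then $\overline Q$ is not contractible, and (ii) follows.

For (i) we take $k=1$, which is allowed because the hypotheses for any $k$ imply those for $k=1$. Then $X(M')=M'$ and $T(M'')=M''$. The inclusion $M'\to M''$ factors up to homotopy through the open and closed subset $\CB^{-1}(M'')$ of $\overline F^{c_+}$. As in the Neumann case, this subset contains at least $\cat(M)$ critical points, all with energy in $I_2$.

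Finally, fix $x_0\in M'$. For $x\in M'$ and $s\in[0,1]$, take the function \eqref{eq:u} with centres $x,x_0$ and radii $\Lambda(1-s)^{1/n},\Lambda s^{1/n}$, where $\Lambda$ is chosen so that the mass is $2\omega$. Both radii are less than $2$, since a single droplet of radius $2$ has larger mass. By Proposition~\ref{prop:upper}, $\overline F\le2+\frac2n+C\zeta<4$ on this family. So the map $x\mapsto u_{x,0}$ is null-homotopic in $\overline F^4=\{\CE_\eps\le2e_2\}$.

If there is no critical value in $[c_+,4]$, this map is also null-homotopic in $\overline F^{c_+}$. Composing with $\CB$, we find that the inclusion $M'\to M''$ is null-homotopic, so $M$ is contractible. If $M$ is not contractible, there is therefore one more critical point, which completes the proof of (i).
\end{proof}

\end{document}
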